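\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\qf}[1]{\langle #1\rangle}
\newcommand{\pff}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ani}{an}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Witt kernels for sextic extensions]{Witt kernels and Brauer kernels for sextic extensions in arbitrary characteristic}
\author{Claude}
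\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the quadratic forms that become hyperbolic over a field extension $E/F$ of degree $6$, with no assumption on $F$ or on the extension. The Witt kernel $W_q(E/F)$ is generated by Pfister forms of fold at most $3$, and we list these in terms of a cubic form attached to a defining polynomial of $E$. The $3$-fold generators cannot be omitted. The corresponding problem in degree $4$ was solved by Sivatski and by Hoffmann and Sobiech. We also obtain the quaternion and octonion algebras split by $E$.
\end{abstract}

\keywords{sextic extension, quadratic form, Witt kernel, Pfister form, transfer, Segre cubic, Brauer group}
\subjclass[2020]{Primary 11E04; Secondary 11E81 12F05 16K50}

\maketitle

\section{Introduction}

A basic question about a field extension $E/F$ is which quadratic forms over $F$ it makes hyperbolic. Their classes form the Witt kernel, and one hopes to generate it by Pfister forms that can be read off from an equation for $E$. The kernel is zero in odd degree, and degree $2$ is classical. Degree $4$ was settled by Sivatski \cite{si} in characteristic not $2$ and by Hoffmann and Sobiech \cite{hs} in characteristic $2$. In higher even degree, generators seem to have been known only for special extensions or special base fields.

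This paper solves the problem in degree $6$, over every field. We attach to a sextic polynomial a cubic form in five variables, which plays the role of the cubic resolvent of a quartic. Its zeros give $2$-fold Pfister forms and its nonzero values give $3$-fold Pfister forms. Theorem \ref{main} says that these, together with the norm forms of separable quadratic subextensions, generate the Witt kernel. The polynomial need not be irreducible, so the theorem also covers the intersection of the Witt kernels of three quadratic extensions, or of a quadratic and a simple quartic extension.

The method used in degree $4$ breaks down in degree $6$. An anisotropic form in a quartic kernel contains a form of dimension at most $3$ that becomes isotropic over $E$. In general this is a Pfister neighbor, and subtracting its Pfister form lowers the dimension. In degree $6$ the corresponding subform has dimension $4$. It is exactly half of a Pfister form, and subtracting gains nothing. We overcome this in three steps. First, the dimension can be lowered over an extension of odd degree over which the sextic has a quadratic factor. Second, a variant of Springer's argument brings the degree of that extension down to at most $3$. Third, a transfer from a cubic extension can be rewritten in terms of quaternion algebras on a plane cubic curve, and these are handled on the Jacobian of the curve.

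General lemmas are collected in \S 2, and the resolvent is constructed in \S 3. Earlier work is reviewed in \S 4. In \S 5 we prove the main theorem and show that the $3$-fold generators are needed in every characteristic. Brauer kernels are treated in \S 6.

\section{Basic definitions and lemmas}

Our general reference is \cite{ekm}. The field $F$ has arbitrary characteristic. A quadratic form $q$ is nonsingular if its polar form $b_q$ is nondegenerate. We write $W_qF$ for the Witt group of nonsingular forms of even dimension. It is a module over the Witt ring $WF$ of bilinear forms, and in characteristic not $2$ it is the fundamental ideal. The Witt index is denoted by $i_W$, and $q'\prec q$ means that $q'$ is isometric to the restriction of $q$ to a subspace. By Springer's theorem \cite{sp}, extensions of odd degree do not change the Witt index.

Put $\pff{a}_b=\qf{1,-a}_b$. The $(n+1)$-fold Pfister forms are the forms $\pff{a_1,\ldots,a_n}_b\otimes N_Z$, where $N_Z$ is the norm form of a quadratic \'etale algebra $Z$. They are round, and hyperbolic as soon as they are isotropic. The $2$-fold ones are the norm forms $N_Q$ of quaternion algebras. A nonsingular $4$-dimensional form with trivial discriminant (Arf invariant in characteristic $2$) is similar to $N_Q$, where $Q$ represents its Clifford invariant. If $Z=F[T]/(p)$ with $p$ monic, then every nonzero norm from $Z$ is, up to a square, equal to $1$ or to $p(s)$ for some $s\in F$.

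For a finite extension $L/F$ and a nonzero $F$-linear map $\sigma:L\to F$, the Scharlau transfer is denoted by $\sigma_*$. Weil restriction is denoted by $\mathrm R_{L/F}$.

\begin{lemma}\label{four}
Let $\phi$ be a nonsingular $4$-dimensional form with discriminant algebra $Z$. The forms that contain $\phi$ and are similar to a $3$-fold Pfister form are exactly the forms $\pff{n}_b\otimes\phi$ with $n\in F^*$ a norm from $Z$.
\end{lemma}

\begin{proof}
Let $c\neq0$ be a value of $\phi$. Then $\phi\perp -cN_Z$ is isotropic with trivial discriminant, so it is Witt equivalent to a form $\rho$ similar to a $2$-fold Pfister form. For $n\in F^*$ we get
$$\pff{n}_b\otimes\phi=c\pff{n}_b\otimes N_Z+\pff{n}_b\otimes\rho\quad\text{in } W_qF .$$
If $n$ is a norm, the first summand vanishes and the left hand side is similar to a $3$-fold Pfister form. Otherwise the left hand side has nontrivial Clifford invariant.

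Now let $\phi\perp\phi'$ be similar to a $3$-fold Pfister form. Then $\phi'$ has discriminant algebra $Z$, and $\phi$, $\phi'$ have the same Clifford invariant over $Z$. So their even Clifford algebras are isomorphic. In dimension $4$ this implies that the forms are similar (\cite{wa}; see \cite[(15.7)]{kmrt} for arbitrary characteristic). Thus $\phi'\cong-n\phi$, and $n$ is a norm by the above.
\end{proof}

\begin{lemma}\label{quad}
Let $K/F$ be a quadratic field extension, and let $(q,V)$ be an anisotropic nonsingular form with $q_K$ hyperbolic.
\begin{enumerate}
\item[{\rm (i)}] If $\dim q=6$, then $q$ has nontrivial discriminant.
\item[{\rm (ii)}] Let $\dim q\geq6$, and let $U\subset V$ be a nonsingular $4$-dimensional subspace that becomes isotropic over $K$. Then there are a $6$-dimensional subspace $W\supset U$ and a form $\pi$ similar to a $3$-fold Pfister form with $q|_W\prec\pi$.
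\end{enumerate}
\end{lemma}

\begin{proof}
Write $K=F(\theta)$ with $\theta^2=t\theta-\nu$. Choose a Lagrangian $\Lambda\subset V_K$, which in (ii) contains a nonzero vector of $U_K$. Since $\Lambda\cap V=0$, there is an endomorphism $j$ of $V$ with $\Lambda=\{\theta v-jv\mid v\in V\}$. As $\Lambda$ is a totally isotropic $K$-subspace, we have
$$j^2=tj-\nu,\qquad b_q(v,jv)=tq(v),\qquad q(jv)=\nu q(v).$$
Letting $\theta$ act as $j$ makes $V$ a $K$-vector space. The adjoint of $j$ is $t-j$, so orthogonal complements of $K$-subspaces are $K$-subspaces. In (ii), the space $U$ contains a $K$-line and hence lies in a $K$-subspace $W$ of $K$-dimension $3$. In (i), put $W=V$.

If $K/F$ is separable, every $K$-line is similar to $N_K$ and hence nonsingular. Therefore $q|_W\cong\qf{c_1,c_2,c_3}_b\otimes N_K$. This form has discriminant algebra $K$, and we may take $\pi=\qf{c_1,c_2,c_3,c_1c_2c_3}_b\otimes N_K$.

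If $K/F$ is inseparable, then $t=0$, and $B(v,w)=b_q(jv,w)+\theta b_q(v,w)$ is an alternating $K$-bilinear form. Choose a $K$-basis $e_1,e_2,e_3$ of $W$ with $B(e_3,W)=0$ and $B(e_1,e_2)\in\{0,\theta\}$. The $F$-span $W_0$ of this basis is orthogonal to $jW_0$. Hence
$$q|_W\cong\qf{1,\nu}_b\otimes(\psi\perp\qf{c})$$
with $\psi$ binary. This form is singular, so the inseparable case does not occur in (i). In (ii), the polar form is nonzero on $W$, so $\psi$ is nonsingular. Then $\psi\perp\qf c$ embeds in a form similar to a $2$-fold Pfister form, and the claim follows.
\end{proof}

The next lemma adapts the proof of Springer's theorem to a family of forms.

\begin{lemma}\label{springer}
Let $\phi\perp\psi$ be anisotropic and nonsingular with $\dim\phi=4$, and let $p\in F[T]$ be monic and irreducible of degree $2$. For $s$ of odd degree over $F$, consider the form $q_s=p(s)\phi\perp\psi$ over $F(s)$. Suppose that $s$ has odd degree $m\geq3$ and that $m\cdot i_W(q_s)>4$. Then $q_{s'}$ is isotropic for some $s'$ of odd degree less than $m$.
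\end{lemma}

\begin{proof}
Write the vectors of $q_s$ as $(v(s),w(s))$, where $v$ and $w$ are polynomials of degree at most $m-1$ with coefficients in the spaces of $\phi$ and $\psi$. The condition $\deg v\leq m-2$ consists of four $F$-linear equations. A maximal totally isotropic subspace has $F$-dimension greater than $4$, so some nonzero isotropic vector satisfies this condition. We may assume that the coordinates of $(v,w)$ have no common factor.

Since $\phi\perp\psi$ is anisotropic, the polynomial $p\,\phi(v)+\psi(w)$ has degree exactly $2\max(1+\deg v,\deg w)\leq 2m-2$. It is divisible by the minimal polynomial of $s$, and the quotient has odd degree at most $m-2$. Take for $s'$ a root of an irreducible factor of odd degree of the quotient.
\end{proof}

Finally, we need a version of the residue theorem of Geyer, Harder, Knebusch and Scharlau \cite{ghks} that holds in all characteristics. The proof follows an idea of Mumford \cite{mu}.

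Let $C$ be a reduced projective Gorenstein curve over $F$. Let $\omega$ be a rational section of its dualizing sheaf $\omega_C$ that generates $\omega_C$ outside finitely many smooth points. At each closed point $\mathfrak p$ where $\omega$ has odd order, choose a function $h$ such that $h^2\omega$ has a simple pole at $\mathfrak p$. Then $\sigma_{\mathfrak p}(a)=\Res_{\mathfrak p}(ah^2\omega)$ is a nonzero linear map $F(\mathfrak p)\to F$.

\begin{lemma}\label{residue}
Let $\cN$ be a vector bundle of even rank on $C$ with a nonsingular quadratic form $q$. Then $\sum_{\mathfrak p}(\sigma_{\mathfrak p})_*\cN(\mathfrak p)=0$ in $W_qF$, the sum being over the points where $\omega$ has odd order.
\end{lemma}

\begin{proof}
Write $\dv\omega=2D-\Delta$ with $\Delta$ effective and reduced, and put $\cV=\cN(D)$. Then $v\mapsto q(v)\omega$ is a nonsingular quadratic form on $\cV$ with values in $\omega_C(\Delta)$. The sum of its residues is a quadratic form on $H^0(\cV|_\Delta)$, and this is the form in the statement. Consider the exact sequence
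$$H^0(\cV)\longrightarrow H^0(\cV|_\Delta)\longrightarrow H^1(\cV(-\Delta)).$$
Since $\cV(-\Delta)\cong\cV^\vee\otimes\omega_C$, Serre duality identifies the second map with the adjoint of the first. So the image of $H^0(\cV)$ is its own orthogonal complement. The quadratic form vanishes on this image by the residue theorem for differentials.
\end{proof}

\section{Sextic polynomials and their cubic resolvent}

Throughout the paper, $f(X)=X^6+f_5X^5+\ldots+f_0\in F[X]$ is a monic polynomial of degree $6$. It need not be irreducible or separable.

\subsection{Gram forms}
For $x=(x_0,x_1,x_2,x_3)$ put
\begin{align*}
\phi_x={}&x_0(f_0y_0^2+f_1y_0y_1+f_2y_1^2+f_3y_1y_2+f_4y_2^2+f_5y_2y_3+y_3^2)\\
&+x_1(y_0y_2-y_1^2)+x_2(y_0y_3-y_1y_2)+x_3(y_1y_3-y_2^2).
\end{align*}
Then $\phi_x(1,X,X^2,X^3)=x_0f(X)$. Every quadratic form in $y_0,\ldots,y_3$ whose value at $(1,X,X^2,X^3)$ is divisible by $f$ is of this shape. We call the $\phi_x$ the \emph{Gram forms} of $f$. Note that $\phi_x$ represents $x_0$, and that it is isotropic over every field containing a root of $f$.

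\subsection{The even Clifford algebra}\label{clifford}
Let $\phi=\sum_{i\leq j}a_{ij}y_iy_j$ be a form in four variables over a commutative ring $A$, and let $\delta$ be the determinant of its polar form. Put
\begin{align*}
\alpha&=a_{01}a_{23}-a_{02}a_{13}+a_{03}a_{12},\\
\beta&=a_{01}a_{23}a_{03}a_{12}-\sum_i a_{ii}a_{jk}a_{jl}a_{kl}+\sum_{i<j}a_{ii}a_{jj}a_{kl}^2-4a_{00}a_{11}a_{22}a_{33},
\end{align*}
where $\{i,j,k,l\}=\{0,1,2,3\}$, so that the sums have four and six terms. Expanding the determinant shows that $p(T)=T^2-\alpha T+\beta$ has discriminant $\delta$. The element
\begin{align*}
z={}&2e_0e_1e_2e_3-a_{01}e_2e_3+a_{02}e_1e_3-a_{03}e_1e_2\\
&-a_{12}e_0e_3+a_{13}e_0e_2-a_{23}e_0e_1+\alpha
\end{align*}
of the even Clifford algebra $C_0(\phi)$ is central and satisfies $p(z)=0$. Indeed, it suffices to check this for generic coefficients over $\mathbb Q$. There $(2z-\alpha)/4$ is the antisymmetrized product of $e_0,\ldots,e_3$, which is central in $C_0(\phi)$ and has square $\delta/16$.

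Suppose that at no geometric point of $\operatorname{Spec}A$ is $\phi$ a product of two linear forms. Then \emph{$C_0(\phi)$ is an Azumaya algebra of degree $2$ over $A[z]\cong A[T]/(p)$}. To see this, we may assume that $A$ is local with infinite residue field. The restriction $\phi'$ of $\phi$ to a general hyperplane defines a smooth conic, so $C_0(\phi')$ is Azumaya of degree $2$ over $A$. Hence $C_0(\phi)=C_0(\phi')\otimes Z$, where the centralizer $Z$ is a direct summand of rank $2$. The elements $1,z\in Z$ are independent over the residue field, so they form a basis of $Z$.

Under the canonical isomorphism $C_0(\lambda\phi)\cong C_0(\phi)$ for a unit $\lambda$, the element $z$ goes to $\lambda^2z$. The construction therefore applies to forms with values in a line bundle.

\subsection{The cubic resolvent}\label{resolvent}
Write $p_x$ and $\delta(x)$ for the polynomial and the determinant attached to $\phi_x$. Substituting in the formulas above gives
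$$p_x(T)\equiv(T+x_2^2)(T+x_1x_3)\pmod{x_0}.$$
Introduce a fifth coordinate $x_4$ and put $s_x=x_0x_4-x_2^2$. The equation
$$p_x(s_x)=x_0\,R_f(x_0,\ldots,x_4)$$
then defines a cubic form $R_f=x_0x_4^2+\ldots$, whose coefficients are integral polynomials in the $f_i$. We call $R_f$ the \emph{cubic resolvent} of $f$. For points with five coordinates we keep the notation $\phi_x$, $p_x$, $\delta(x)$; these do not involve $x_4$.

Let $Y\subset\PP^4$ be the hypersurface $R_f=0$. Let $\Sigma\subset\PP^4$ be the locus where $\phi_x$ is geometrically a product of two linear forms.

\begin{lemma}\label{geometry}
The set $\Sigma$ and the nonsmooth locus of $Y$ have dimension at most $1$. The forms $\delta$ and $x_0R_f$ have no common factor.
\end{lemma}

\begin{proof}
We may assume that $F$ is algebraically closed. A factorization of $\phi_x\neq0$ gives a factorization of $x_0f$ into two nonzero polynomials of degree at most $3$, and these determine $\phi_x$. Up to scalars there are finitely many such factorizations. So $\Sigma$ is a finite union of lines.

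For $f=X^6$ one finds $R_f=x_4(x_0x_4-x_2^2+x_1x_3)-x_1^3$. In every characteristic, the singular locus of this cubic lies in the line $x_1=x_2=x_4=0$. Now $R_f$ is homogeneous of weight $12$ if $f_i$ has weight $6-i$ and $x_0,\ldots,x_4$ have weights $0,4,3,2,6$. So the polynomials $\epsilon^6f(X/\epsilon)$ give a projective family over $\Af^1$ whose fibers for $\epsilon\neq0$ are isomorphic to $Y$, and whose fiber at $0$ is the cubic for $X^6$. The bound for $Y$ follows by semicontinuity.

In particular, $Y$ is integral. Forgetting $x_4$ maps it dominantly to $\PP^3$. Since $\delta\equiv(x_2^2-x_1x_3)^2$ modulo $x_0$, the form $\delta$ vanishes identically neither on $Y$ nor on $x_0=0$.
\end{proof}

On $Y$ we have $p_x(s_x)=0$. By \S\ref{clifford}, the quotient
$$\cQ=C_0(\phi_x)/(z-s_x)$$
is an Azumaya algebra of degree $2$ on $Y\setminus\Sigma$. At a point $x$ of $Y$ with $\delta(x)\neq0$, the form $\phi_x$ has trivial discriminant and is similar to $N_{\cQ(x)}$.

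\begin{remark}
The geometry behind these formulas is classical. For general $f$ over $\mathbb C$, the surface $\delta=0$ in $\PP^3$ is a Kummer quartic (see \cite{orsv}), and $Y$ is the Segre cubic, the moduli space of six ordered points on a line. We shall not use this.
\end{remark}

\section{Earlier results on Witt kernels of finite extensions}

For a field extension $E/F$, let $W_q(E/F)$ be the kernel of $W_qF\to W_qE$. In characteristic not $2$ this is also the kernel of $WF\to WE$. Ideals of $WF$ generated by Pfister forms were studied under the name of Pfister ideals by Elman, Lam and Wadsworth \cite{elw2}.

The kernel of a separable quadratic extension is generated by its norm form. The kernel of an inseparable quadratic extension $F(\sqrt a)$ is $\pff{a}_b\otimes W_qF$. Biquadratic extensions in characteristic not $2$ were treated by Elman, Lam and Wadsworth \cite{elw1}, and towers of two quadratic extensions by Lam, Leep and Tignol \cite{llt}. In characteristic $2$, special quartic extensions were treated by Ahmad, Baeza, Mammone and Moresi; see \cite[\S4]{hs}. The final result in degree $4$ is the following.

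\begin{theo}\label{quartic}
{\rm (Sivatski \cite{si}; Hoffmann-Sobiech \cite{hs}.)} If $[E:F]=4$, then $W_q(E/F)$ is generated by Pfister forms of fold at most $3$. If $E/F$ is separable, Pfister forms of fold at most $2$ suffice.
\end{theo}

Both papers give the generators explicitly in terms of the cubic resolvent of a defining polynomial. They start from an observation of Sivatski \cite[Prop.~1]{si}: if an anisotropic form becomes hyperbolic over a simple extension of degree $2m$, then it represents a scalar multiple of the minimal polynomial by a polynomial vector of degree $m$. We use this for $m=3$ and refine it in Lemma \ref{gram}.

Beyond degree $4$, Sobiech \cite{so} determined the kernels of finite purely inseparable extensions in characteristic $2$. For triquadratic extensions, Elman, Lam, Tignol and Wadsworth \cite{eltw} showed that the kernels of the quadratic subextensions need not generate. We do not treat extensions of degree $8$ here. Pfister forms containing a given $4$-dimensional form, as in Lemma \ref{four}, also occur in Fitzgerald's work on Witt kernels of function fields of quadrics \cite{fi}.

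\section{Witt kernels of sextic extensions}

From now on $E=F[X]/(f)$ with $f$ as in \S3. Every field extension of degree $6$ is simple and therefore of this shape.

We say that a nonsingular form over a field $L\supset F$ is \emph{split by $f$} if it becomes hyperbolic over $L(\xi)$ for every root $\xi$ of $f$, and we use the same term for Brauer classes. Varieties of Lagrangians are smooth, so a form is split by $f$ if and only if it is hyperbolic over the Artinian ring $E\otimes L$. In particular, transfers of forms split by $f$ are split by $f$. The classes of the forms over $F$ split by $f$ make up $W_q(E/F)$.

\begin{theo}\label{main}
The $WF$-module $W_q(E/F)$ is generated by the following forms, where $x=(1,x_1,\ldots,x_4)\in F^5$ satisfies $\delta(x)\neq0$:
\begin{enumerate}
\item[(a)] $N_Z$ for the separable quadratic extensions $Z/F$ that embed in $E$;
\item[(b)] $\phi_x$ for those $x$ with $R_f(x)=0$;
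\item[(c)] $\pff{R_f(x)}_b\otimes\phi_x$ for those $x$ with $R_f(x)\neq0$.
\end{enumerate}
These are Pfister forms of fold $1$, $2$ and $3$, respectively.
\end{theo}

For a field $L\supset F$, let $P_n(L)$ be the $WL$-submodule of $W_qL$ generated by the $n$-fold Pfister forms split by $f$. Put $P(L)=P_1(L)+P_2(L)+P_3(L)$. We first show that the listed forms generate $P(F)$, and then that $W_q(E/F)=P(F)$. Since $f$ is arbitrary, each result below also holds over every extension of $F$. We use without comment that a field with an anisotropic form of dimension at least $3$ is infinite.

\subsection{The Pfister forms in the kernel}

\begin{lemma}\label{gram}
Let $(q,V)$ be anisotropic and split by $f$, with $N=\dim q\geq8$.
\begin{enumerate}
\item[{\rm (i)}] For each $u_3\in V$ there is $u=u_0+u_1X+u_2X^2+u_3X^3\in V[X]$ with $q(u)=q(u_3)f$.
\item[{\rm (ii)}] There are a nonempty open subset $\Omega$ of an affine space and a smooth morphism $\gamma:\Omega\to\Af^4$ such that $\phi_{\gamma(w)}\prec q$ for all $w\in\Omega(F)$. In particular, $q$ contains a nonsingular Gram form.
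\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $V_E=\Lambda\oplus\Lambda^*$ with $q(\lambda+\mu)=\mu(\lambda)$. Identify $V^4$ with the polynomials $u$ of degree at most $3$, and let $\lambda(u)+\mu(u)$ be the image of $u$ in $V_E$. If $\mu(u)=0$, then $f$ divides $q(u)$, so $q(u)=q(u_3)f$. If also $u_3=0$, then $u=0$ by anisotropy. Both sides of
$$V^4\longrightarrow\Lambda^*\oplus V,\qquad u\longmapsto(\mu(u),u_3)$$
have dimension $4N$, so this map is bijective.

(ii) Let $G$ be the morphism from $V^4$ to the space of quadratic forms in four variables given by $G(u)=q(\sum y_iu_i)$. Let $B\subset V^4$ be the cone where $u_0,\ldots,u_3$ are dependent. The differential of $G$ at $u$ sends $v$ to $\sum_{i,j}b_q(u_i,v_j)y_iy_j$, so $G$ is smooth outside $B$.

Let $\cU$ be the inverse image of the space $\Af^4$ of Gram forms. It is defined by the six equations $\mu(u)(\lambda(u))=0$, so all its components have dimension at least $4N-6$. The tuples spanning a totally isotropic subspace of dimension $r\leq3$ form a variety of dimension
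$$r(N-r)-\tfrac12r(r+1)+4r\leq 3N-3 .$$
Now $B\cap G^{-1}(0)$ is cut out in the cone $B\cap\cU$ by four homogeneous equations. Hence $\dim(B\cap\cU)\leq3N+1<4N-6$, and $B\cap\cU$ is nowhere dense in $\cU$.

Let $\cU'\subset\cU$ be the open subscheme where $\lambda(u)$ is unimodular. Let $H$ be the $F$-vector space of alternating $E$-linear maps $\kappa:\Lambda\to\Lambda^*$, and put
$$I=\{(\kappa,u)\in H\times V^4\mid \lambda(u)\text{ is unimodular and }\mu(u)=\kappa\lambda(u)\}.$$
For unimodular $\lambda$, the map $\kappa\mapsto\kappa\lambda$ is onto the annihilator of $\lambda$. So $I\to\cU'$ is a torsor under a vector bundle, and hence smooth.

Let $I'\subset I$ be the open subscheme where the linear map $v\mapsto(\mu(v)-\kappa\lambda(v),v_3)$ on $V^4$ is bijective. By means of $(\kappa,u_3)$, it is an open subscheme of $H\times V$. We check that it has a point with $\kappa=0$. The space $S=\{u\in V^4\mid\mu(u)=0\}$ contains elements with any leading coefficient $u_3$, and no nonzero element of degree at most $2$. By division, $S$ generates the $F[X]$-module of all $u\in V[X]$ with image in $\Lambda$. So it generates $\Lambda$ over $E$. As $F$ is infinite and $E$ has finitely many maximal ideals, $\lambda(u)$ is unimodular for some $u\in S$.

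The image of $I'$ in $\cU$ is therefore open and nonempty, and it is not contained in $B$. Take for $\Omega$ the part of $I'$ where $u\notin B$, and put $\gamma(\kappa,u)=G(u)$.
\end{proof}

\begin{prop}\label{list}
The forms in Theorem \ref{main} are Pfister forms of the stated folds and are split by $f$. Every anisotropic Pfister form of fold at most $3$ that is split by $f$ is isometric to one of them.
\end{prop}

\begin{proof}
For fold $1$ this is clear. In (b), the form $\phi_x$ has trivial discriminant and represents $1$. In (c), the element $R_f(x)=p_x(s_x)$ is a norm from the discriminant algebra of $\phi_x$, so Lemma \ref{four} applies. In both cases we get a Pfister form containing $\phi_x$, and it is therefore split by $f$.

Let $\pi$ be an anisotropic $3$-fold Pfister form split by $f$. It contains a nonsingular Gram form $\phi_x$ by Lemma \ref{gram}. Since $x_0$ is a nonzero value of $\pi$, roundness allows us to assume $x_0=1$. By Lemma \ref{four}, $\pi\cong\pff{p_x(s)}_b\otimes\phi_x$ for some $s\in F$. This is of type (c) with $x_4=s+x_2^2$.

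Let $Q$ be a quaternion division algebra split by $f$. The right ideals $\mathfrak a\subset Q_E$ that are direct summands of rank $2$ are parametrized by $\mathrm R_{E/F}(\PP^1_E)$. This variety is geometrically irreducible and its $F$-points are dense. Consider the following two open conditions. First, the polynomials in $Q[X]$ of degree at most $2$ map bijectively onto $Q_E/\mathfrak a$. Second, the coefficients of the resulting unique monic cubic $u\in Q[X]$ with image in $\mathfrak a$ form a basis of $Q$.

These conditions can be met over an algebraic closure. There, a nonsingular Gram form with $x_0=1$ is isometric to the determinant on $2\times2$ matrices. This gives a cubic matrix polynomial $u$ with independent coefficients and $\det u=f$. Replacing $u$ by $uu_3^{-1}$ makes it monic. It has rank $1$ at every root of $f$, so it generates an ideal $\mathfrak a$ as required.

Hence some $F$-point satisfies both conditions. For it we have $N_Q(u)=f$, so in the basis $u_0,\ldots,u_3$ the form $N_Q$ is a Gram form $\phi_x$ with $x_0=1$. Its discriminant is trivial, so $p_x$ has a root in $F$. Thus $R_f(x)=0$ for a suitable $x_4$.
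\end{proof}

\subsection{Lowering the dimension over a cubic extension}
The monic quadratic divisors of $f$ form a finite $F$-scheme of degree $\binom62=15$. So $f$ has a quadratic factor over some extension $L_0/F$ of odd degree. If $q\neq0$ is anisotropic and split by $f$, then $q_{L_0}$ is anisotropic and this factor is irreducible. It defines a quadratic extension of $L_0$ over which $q$ is hyperbolic and all Gram forms are isotropic.

\begin{lemma}\label{low}
Let $q$ be a form over $F$ split by $f$.
\begin{enumerate}
\item[{\rm (i)}] Modulo $P_1(F)$, the form $q$ is congruent to a form with trivial discriminant and of dimension at most $\dim q$.
\item[{\rm (ii)}] If $q$ has trivial discriminant and $\dim q\leq6$, then $\dim q_{\ani}\leq4$ and $q\in P_2(F)$.
\item[{\rm (iii)}] Every class in $\Br_2(F)$ split by $f$ is the class of a quaternion algebra.
\item[{\rm (iv)}] Modulo $P(F)$, the form $q$ is congruent to a form with trivial discriminant and trivial Clifford invariant.
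\item[{\rm (v)}] If $q\in P(F)$ has trivial discriminant and trivial Clifford invariant, then $q\in P_3(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), subtract $cN_Z$, where $Z$ is the discriminant algebra and $c\neq0$ is a value of $q$. Part (ii) follows from Lemma \ref{quad}(i) over $L_0$. Part (iii) holds because some irreducible factor of $f$ has degree not divisible by $4$. Part (iv) follows from (i) and (iii).

For (v), let $n\in\{1,2\}$, and let $\pi,\pi'$ be $n$-fold Pfister forms split by $f$. Then $c\pi\equiv\pi$ modulo $P_{n+1}(F)$ for all $c\in F^*$. Moreover, $\pi-\pi'$ is the class of a scalar multiple of an $n$-fold Pfister form; for $n=2$ this uses (ii). So $q\equiv\pi_1+\pi_2$ modulo $P_3(F)$, with $\pi_n$ an $n$-fold Pfister form. The discriminant shows that $\pi_1=0$, and the Clifford invariant then shows that $\pi_2=0$.
\end{proof}

\begin{prop}\label{reduce}
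Let $q$ be anisotropic and split by $f$, with $\dim q\geq8$. There is an extension $L/F$ of degree $1$ or $3$ such that $q_L$ is congruent modulo $P(L)$ to a form of smaller dimension. If $\dim q=8$ and $q$ has trivial discriminant, one can take $L=F$.
\end{prop}

\begin{proof}
By Lemma \ref{gram}, $q\cong\phi\perp\psi$ with $\phi=\phi_x$ a nonsingular Gram form. If $p=p_x$ is reducible, then $\phi\in P_2(F)$ and we are done. So let $p$ be irreducible, and define $q_s$ as in Lemma \ref{springer}. By Lemma \ref{four},
$$q_{F(s)}-q_s=\pff{p(s)}_b\otimes\phi\in P_3(F(s)).$$
It suffices to find $s$ of degree $1$ or $3$ with $q_s$ isotropic.

Apply Lemma \ref{quad}(ii) over $L_0$ to the space of $\phi$. We obtain a form $\pi$ containing $\phi_{L_0}$, similar to a $3$-fold Pfister form, which has a $6$-dimensional subspace in common with $q_{L_0}$. Thus $i_W(q_{L_0}\perp-\pi)\geq6$. The common subspace is anisotropic, so $\pi$ is not hyperbolic. By Lemma \ref{four}, $\pi\cong\pff{p(s)}_b\otimes\phi$ for some $s\in L_0$. Now
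$$q_{L_0}\perp-\pi\cong(\phi\perp-\phi\perp q_s)_{L_0},$$
and hence $i_W(q_s)\geq2$, already over $F(s)$. As long as the degree of $s$ is at least $5$, Lemma \ref{springer} lowers it while keeping $q_s$ isotropic. We end with $s$ of degree $1$ or $3$.

If $\dim q=8$ and $q$ has trivial discriminant, then the same holds for $q_s$, and $q_s$ is split by $f$. So Lemma \ref{low}(ii) gives $i_W(q_s)\geq2$ for the final $s$. If this $s$ has degree $3$, Lemma \ref{springer} applies once more.
\end{proof}

Together with parts (i) and (ii) of Lemma \ref{low}, this gives the start of our induction.

\begin{coro}\label{eight}
Every form of dimension at most $8$ that is split by $f$ lies in $P(F)$.
\end{coro}

\subsection{Transfers from points of a plane cubic}
The induction in the next proof is modelled on the degree reduction of Bass and Tate \cite{bt}.

\begin{prop}\label{cubiccurve}
Let $\Gamma$ be a smooth plane cubic over $F$. Let $\mathcal A$ be an Azumaya algebra of degree $2$ on $\Gamma$ whose generic fiber is split by $f$. Then $\sigma_*N_{\mathcal A(y)}\in P(F)$ for every finite extension $M/F$, every $y\in\Gamma(M)$ and every nonzero linear map $\sigma:M\to F$.
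\end{prop}

\begin{proof}
We first pass to the Jacobian $J$ of $\Gamma$. Let $\rho:\Gamma\to J$ send $y$ to the class of $3y-H$, where $H$ is a line section. Over a separable closure $F_s$, this is multiplication by $3$ up to translation. So the kernel and cokernel of $\rho^*:\Pic J_{F_s}\to\Pic\Gamma_{F_s}$ are killed by a power of $3$.

For $D=\Gamma$ or $J$ we have $\Br D_{F_s}=0$ by \cite[Cor.~5.8]{gr}. The Hochschild-Serre spectral sequence gives an exact sequence
$$H^0(F,\Pic D_{F_s})\to\Br F\to\Br D\to H^1(F,\Pic D_{F_s})\to H^3(F,F_s^*).$$
After localizing at $2$, the five lemma shows that $\rho^*:\Br_2J\to\Br_2\Gamma$ is bijective. The same holds over each field $F(\xi)$ with $f(\xi)=0$. The Brauer group of a smooth curve injects into that of its function field. Hence $[\mathcal A]=\rho^*\chi$ for a class $\chi\in\Br_2J$ that vanishes over each $F(\xi)$.

By Lemma \ref{low}(iii) over $F(J)$, the generic fiber of $\chi$ is the class of a quaternion algebra. A maximal order in that algebra is an Azumaya algebra on $J$ with class $\chi$. Let $\cN$ be this order with its reduced norm. All the forms $\cN(\mathfrak p)$ are split by $f$. The form $N_{\mathcal A(y)}$ is extended from $\cN(\mathfrak p)$, where $\mathfrak p$ is the closed point under $\rho(y)$. By Frobenius reciprocity for $M/F(\mathfrak p)$, it suffices to prove that
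$$\sigma_*\cN(\mathfrak p)\in P(F)$$
for all closed points $\mathfrak p$ of $J$ and all nonzero linear maps $\sigma:F(\mathfrak p)\to F$.

We use induction on $m=\deg\mathfrak p$. For $m\leq2$ apply Corollary \ref{eight}. Let $m\geq3$, let $o$ be the origin of $J$, and let $\eta\neq0$ be an invariant differential. There are a rational point $o'$ and a function $g$ with $\dv g=\mathfrak p+o'-(m+1)o$. Let $\sigma_{\mathfrak p}$ be the linear map attached to $g\eta$ in Lemma \ref{residue}. Then $\sigma(a)=\sigma_{\mathfrak p}(ca)$ for some $c\in F(\mathfrak p)^*$.

The space $H^0(J,\mathcal O((m-1)o))$ has dimension $m-1$ and injects into $F(\mathfrak p)$. Since $2(m-1)>m$, it contains nonzero functions $g_1,g_2$ with $g_1(\mathfrak p)=cg_2(\mathfrak p)$. Apply Lemma \ref{residue} to $\omega=gg_1g_2^{-1}\eta$. The term at $\mathfrak p$ is $\sigma_*\cN(\mathfrak p)$. All other terms come from points of degree less than $m$, and they lie in $P(F)$ by induction.
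\end{proof}

\subsection{Transfers from a cubic extension}
Let $L=F(\theta)$ be a cubic field extension, and let $g(t)$ be the minimal polynomial of $\theta$. Let $\sigma:L\to F$ take the coefficient of $\theta^2$. The form $\sigma_*\qf{1}_b$ is Witt equivalent to $\qf{1}_b$, so
\begin{equation}\label{scharlau}
\sigma_*(q_L)=q\qquad\text{for all }q\in W_qF.
\end{equation}

\begin{prop}\label{transfer}
One has $\sigma_*P_3(L)\subset P(F)$.
\end{prop}

\begin{proof}
We may assume that $F$ is infinite. Write $x\in L^5$ as $v_0+v_1\theta+v_2\theta^2$ with $v_i\in F^5$, and put $x(t)=v_0+v_1t+v_2t^2$. Call $x$ \emph{good} if
\begin{itemize}
\item the $v_i$ span a plane in $\PP^4$ that misses $\Sigma$ and meets $Y$ in a smooth cubic curve $\Gamma$;
\item $\delta(x(t))$ has degree $8$, and the polynomials $g(t)$, $\delta(x(t))$ and $x_0(t)R_f(x(t))$ are pairwise coprime.
\end{itemize}
These conditions are open in $\mathrm R_{L/F}\Af^5=\Af^{15}$. The first holds generically by Lemma \ref{geometry} and Bertini's theorem. So does the second, because a general conic misses the locus $\delta=x_0R_f=0$, which has codimension $2$. For good $x$, put
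$$\pi_x=\pff{p_x(s_x)}_b\otimes\phi_x\in P_3(L).$$

\medskip

\emph{Step 1: $\sigma_*\pi_x\in P(F)$ for good $x$.} The conic $x(t)$ meets $\Gamma$, and $\delta\neq0$ at the points of intersection. So at the generic point of $\Gamma$, the norm form of $\cQ$ is similar to a Gram form. Hence Proposition \ref{cubiccurve} applies to $\cQ|_\Gamma$.

Let $C\to\PP^1$ be the double cover defined by the center of $C_0(\phi_{x(t)})$. Its affine equation is $p_{x(t)}(T)=0$. It is \'etale away from the zeros of $\delta(x(t))$, and in particular over $\infty$. The curve $C$ is reduced and Gorenstein. By \S\ref{clifford}, $C_0(\phi_{x(t)})$ is an Azumaya algebra of degree $2$ on $C$. Let $\cN$ be this algebra with its reduced norm. Where the cover is \'etale, the fiber of $\cN$ is similar to that of $\phi_{x(t)}$.

Define $\tau(a+bT)=b$. Over the affine line, $\omega_C=\mathcal Hom(\mathcal O_C,\omega_{\PP^1})$ is generated by $\eta:a\mapsto\tau(a)\,dt$. Put
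$$\omega=\frac{x_0(t)\,(T-s_{x(t)})}{g(t)}\,\eta .$$
The norm of $T-s_{x(t)}$ is $x_0(t)R_f(x(t))$. So all zeros and poles of $\omega$ lie in the \'etale locus, and Lemma \ref{residue} applies. Its terms are of four kinds.

Over a zero of $x_0(t)$ the Gram form is isotropic. There $\cN(\mathfrak p)$ is hyperbolic and the term is zero.

Over $\infty$ the points have degree at most $2$. The terms lie in $P(F)$ by Corollary \ref{eight}.

At a zero $\mathfrak p$ of $T-s_{x(t)}$ with $x_0(t)\neq0$, the value of $x(t)$ is a point $y\in\Gamma(F(\mathfrak p))$, and $\cN(\mathfrak p)=N_{\cQ(y)}$. The term lies in $P(F)$ by Proposition \ref{cubiccurve}.

The remaining terms come from the fiber over $g=0$, along which $\omega$ has simple poles. This fiber is the spectrum of $Z=L[T]/(p_x)$. The residue of $a(t)\,dt/g(t)$ at $g=0$ is $\sigma(a(\theta))$. Also $x_0\cN|_Z\cong(\phi_x)_Z$, because $\phi_x$ represents $x_0$. So these terms add up to
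$$\sigma_*\tau_*\bigl((T-s_x)(\phi_x)_Z\bigr)=\sigma_*\bigl(\tau_*\qf{T-s_x}_b\otimes\phi_x\bigr).$$
The binary bilinear form $\tau_*\qf{T-s_x}_b$ represents $1$ and has determinant $-p_x(s_x)$. Hence the sum is $\sigma_*\pi_x$, and Step 1 follows.

\medskip

\emph{Step 2: $\sigma_*(c\pi_x)\in P(F)$ for good $x$ and all $c\in L^*$.} The elements $d$ for which $dx$ is good form a nonempty open subset of $\mathrm R_{L/F}\mathbb G_m$. Squaring is dominant on this group, since $[L:F]$ is odd. So $ce^2x$ is good for some $e\in L^*$. As $p_x(s_x)$ is homogeneous of degree $4$ in $x$, we have $\pi_{ce^2x}\cong c\pi_x$.

\medskip

\emph{Step 3: the general case.} Let $\pi$ be an anisotropic form over $L$, split by $f$ and similar to a $3$-fold Pfister form. Apply Lemma \ref{gram}(ii) over $L$. The morphism $\mathrm R_{L/F}(\gamma)$ is smooth, and its source is a nonempty open subset of an affine space. So $\pi$ contains a Gram form $\phi$ whose coordinates $x_0,\ldots,x_3\in L$ extend to a good point for all $x_4$ in a nonempty open subset of $\mathrm R_{L/F}\Af^1$.

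Let $Z=L[T]/(p_x)$ be the discriminant algebra of $\phi$. By Lemma \ref{four}, $\pi\cong\pff{N_Z(w)}_b\otimes\phi$ for some $w\in Z^*$. The elements $c(T-s_x)$, with $c\in L^*$ and $x_4$ as above, are the $F$-points of a dense open subset $O$ of the rational variety $\mathrm R_{Z/F}\mathbb G_m$. An $F$-point of $O\cap wO^{-1}$ gives $w=w'w''$, where $w'$ and $w''$ belong to good points $x'$ and $x''$. Then
$$\pi=\pi_{x'}+N_Z(w')\,\pi_{x''}\quad\text{in }W_qL,$$
and Step 2 shows that $\sigma_*\pi\in P(F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{list}, it remains to show that every anisotropic form $q$ split by $f$ lies in $P(F)$. We use induction on $\dim q$, for all base fields at once. By Corollary \ref{eight} we may assume $\dim q>8$. Proposition \ref{reduce} and the induction hypothesis give an extension $L/F$ of degree $1$ or $3$ with $q_L\in P(L)$.

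Suppose that $[L:F]=3$. By Lemma \ref{low}(iv), $q$ is congruent modulo $P(F)$ to a form $q'$ with trivial discriminant and trivial Clifford invariant. Then $q'_L\in P(L)$, so $q'_L\in P_3(L)$ by Lemma \ref{low}(v). By \eqref{scharlau} and Proposition \ref{transfer}, $q'=\sigma_*(q'_L)\in P(F)$. Hence $q\in P(F)$.
\end{proof}

\begin{coro}\label{consequences}
\begin{enumerate}
\item[{\rm (i)}] The Witt kernel of every field extension of degree at most $7$ is generated by Pfister forms of fold at most $3$.
\item[{\rm (ii)}] The same holds for the intersection of the Witt kernels of three quadratic extensions, and for that of a quadratic and a simple quartic extension.
\item[{\rm (iii)}] The classes in $W_q(E/F)$ with trivial discriminant and trivial Clifford invariant form the submodule generated by the forms of type {\rm (c)}.
\end{enumerate}
\end{coro}

\begin{proof}
For (i), combine Theorem \ref{main} with Springer's theorem and the results recalled in \S4. For (ii), let $f$ be the product of the minimal polynomials. Part (iii) follows from Theorem \ref{main}, Lemma \ref{low}(v) and Proposition \ref{list}.
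\end{proof}

\subsection{The $3$-fold generators are needed}
For separable quartic extensions, fold $2$ suffices by Theorem \ref{quartic}. This fails in degree $6$.

\begin{prop}
In every characteristic there is a separable field extension of degree $6$ whose Witt kernel is not generated by Pfister forms of fold at most $2$.
\end{prop}

\begin{proof}
Let $k$ be a finite field or $\mathbb C((\epsilon))$, and let $k\subset k'\subset k''$ be its extensions of degrees $2$ and $6$. The norm of $k'/k$ is surjective. So in a henselian valued field $M\supset k$ with residue field $k$, the nonzero norms from $k'M$ are the elements whose value is divisible by $2$.

Put $F_0=k((a))((b))$ and $\pi=\pff{a,b}_b\otimes N_{k'}$, which is anisotropic. Let $h_1$ be the minimal polynomial of a generator of $k'/k$, and put $h_2=X^2-aX-a$ and $h_3=X^2-bX-b$. These polynomials define distinct separable quadratic extensions $K_1,K_2,K_3$ of $F_0$. Their value groups are $\ZZ\times\ZZ$, $\frac12\ZZ\times\ZZ$ and $\ZZ\times\frac12\ZZ$, and each of them splits $\pi$.

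By Lemma \ref{gram}(i), there is a cubic polynomial vector $u$ with leading coefficient $1\in k'$ and $\pi(u)=h_1h_2h_3$. Let $u'\in k'[X]$ be the minimal polynomial over $k'$ of a generator of $k''/k$, viewed as a polynomial vector of $\pi$. Put
$$F=F_0(c),\qquad f=\pi\bigl((1-c)u+cu'\bigr)\in F_0[c][X]$$
with $c$ an indeterminate. Then $f$ is monic of degree $6$. It is irreducible and separable because its specialization at $c=1$ is. The vector $(1-c)u+cu'$ is nonzero and isotropic modulo $f$, so $\pi\in W_q(E/F)$.

Over $\widehat F=F_0((c))$, Hensel's lemma gives $E\otimes\widehat F=\prod_iK_i((c))$. No anisotropic $1$-fold Pfister form over $\widehat F$ is split by all three factors. A $2$-fold Pfister form split by the first factor is $\pff{d}_b\otimes N_{k'}$ for some $d$. If the other two factors split it as well, then the value of $d$ lies in
$$(\ZZ\times2\ZZ\times2\ZZ)\cap(2\ZZ\times\ZZ\times2\ZZ)=2\ZZ^3,$$
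and the form is hyperbolic. Thus $P_1(F)+P_2(F)$ maps to zero in $W_q\widehat F$, whereas $\pi$ stays anisotropic over $\widehat F$.
\end{proof}

\section{An application to Brauer kernels}

Let $\Br_2(E/F)$ be the $2$-torsion of the kernel of $\Br F\to\Br E$. For a quartic extension this group can contain biquaternion division algebras. In degree $6$ it cannot, and its nontrivial elements are all values of the algebra $\cQ$ of \S\ref{resolvent} at rational points of the cubic $Y$. For separable $E$, the link between such algebras and twisted moduli spaces of points on a line is familiar; compare \cite{fr}. The points off $Y$ account for the octonion algebras.

\begin{theo}
Let $E=F[X]/(f)$ be a field extension of degree $6$, and let $x$ run through the points $(1,x_1,\ldots,x_4)\in F^5$ with $\delta(x)\neq0$.
\begin{enumerate}
\item[{\rm (i)}] A nontrivial central division algebra has its class in $\Br_2(E/F)$ if and only if it is isomorphic to $\cQ(x)$ for some $x$ with $R_f(x)=0$.
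\item[{\rm (ii)}] An octonion division algebra is split by $E$ if and only if its norm form is isometric to $\pff{R_f(x)}_b\otimes\phi_x$ for some $x$ with $R_f(x)\neq0$.
\end{enumerate}
\end{theo}

\begin{proof}
By Lemma \ref{low}(iii), only quaternion algebras occur in (i). Quaternion and octonion algebras are determined by their norm forms, which are the $2$-fold and $3$-fold Pfister forms. Such an algebra is split if and only if its norm form is hyperbolic. Both parts now follow from Proposition \ref{list}, since $\phi_x\cong N_{\cQ(x)}$ when $R_f(x)=0$.
\end{proof}

\end{document}
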